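\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\spr}{\operatorname{s}}
\newcommand{\wt}{\operatorname{w}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\hL}{\operatorname{hL}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}

\title{Large spaces of small spread from cardinal arithmetic alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If $2^{<\kappa}=\kappa$ and $2^\kappa=\kappa^+$, then there is a
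zero-dimensional Hausdorff group of cardinality $2^{2^\kappa}$ all of whose
finite powers have hereditary density $\kappa$. Thus GCH implies that the
Hajnal--Juh\'asz bound $|X|\le 2^{2^{\spr(X)}}$ is attained at every infinite
value of the spread. Also, CH implies that there are an S-space of cardinality
$2^{\cc}$ and an L-space of weight $2^{\cc}$. This answers a question from
Shelah's problem list and a problem of Dow and Juh\'asz. Irrgang used a gap-2
morass and a ccc forcing of size $\omega_1$ to obtain a space of size $\omega_3$
and spread $\omega_1$. We show that either ingredient can be dropped, and that
both can be dropped unless $2^\omega=2^{\omega_1}=\omega_2$.
\end{abstract}

\section{Introduction}

We write $\spr$, $\hd$, $\hL$ and $\wt$ for spread, hereditary density,
hereditary Lindel\"of degree and weight. Recall that
$\spr(X)\le\min\{\hd(X),\hL(X)\}$. Hajnal and Juh\'asz \cite{HJ67} proved the
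first of the following inequalities; for the second see \cite{J80}.
\begin{equation}\label{HJ}
|X|\le 2^{2^{\spr(X)}}\ \ (X\text{ Hausdorff}),\qquad
\wt(X)\le 2^{2^{\spr(X)}}\ \ (X\text{ regular}).
\end{equation}
It is an old question whether the second exponential is needed.

\subsection*{Known results}

Examples attaining these bounds have been obtained by forcing, or from
combinatorial principles that go beyond cardinal arithmetic.
\begin{itemize}
\item Hajnal and Juh\'asz \cite{HJ73a,HJ73b} forced hereditarily
$\kappa$-separable spaces of size $2^{2^\kappa}$ and hereditarily
$\kappa$-Lindel\"of spaces of weight $2^{2^\kappa}$.
\item Fedorchuk \cite{F} constructed from $\diamondsuit$ a compact hereditarily
separable space of size $2^{\cc}$.
\item Juh\'asz and Shelah \cite{JS} forced regular hereditarily separable spaces
of size $2^{\cc}$, and regular hereditarily Lindel\"of spaces of weight
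$2^{\cc}$, with $\cc$ and $2^{\cc}$ arbitrarily large.
\item Irrgang \cite[Theorem 4.9]{I} showed that if there is a simplified
$(\omega_1,2)$-morass, then a ccc forcing of size $\omega_1$ adds a
zero-dimensional Hausdorff space of size $\omega_3$ and spread $\omega_1$.
\end{itemize}
In the other direction, Todor\v cevi\'c \cite{T} proved it consistent that every
Hausdorff space of countable spread has size at most $\cc$. Starting from a
weakly compact cardinal, Dow and Juh\'asz \cite{DJ} obtained a model in which, in
addition, every regular space of countable spread has at most $\cc$ open sets.

Whether the continuum hypothesis suffices for an example was left open. Question
3.1 of Shelah's list \cite{S} asks whether CH implies that there is an S-space (a
regular, hereditarily separable, non-Lindel\"of space) of cardinality $\aleph_2$.
Dow and Juh\'asz \cite[Problem 2.8]{DJ} ask whether either of the two smallness
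statements above is consistent with CH.

\subsection*{New results}

\begin{main}\label{A}
Let $\kappa$ be an infinite cardinal, regular or singular, with
$2^{<\kappa}=\kappa$ and $2^\kappa=\kappa^+$. Then there are zero-dimensional
Hausdorff topological groups $G$ and $H$ such that, for all $1\le n<\omega$,
\[
|G|=2^{2^\kappa},\quad \spr(G^n)=\hd(G^n)=\kappa,\qquad
\wt(H)=2^{2^\kappa},\quad \spr(H^n)=\hL(H^n)=\kappa.
\]
In particular, GCH implies that both bounds in \eqref{HJ} are attained at every
infinite value of the spread.
\end{main}

For $\kappa=\omega$ the hypothesis is just CH. So the answer to the question in
\cite{S} is yes, and the answer to both parts of the problem in \cite{DJ} is no.

\begin{maincor}\label{B}
\begin{enumerate}
\item[(1)] CH implies that there are S-spaces of all cardinalities from
$\aleph_1$ to $2^{\cc}$, with all finite powers hereditarily separable. It also
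implies that there is an L-space of weight $2^{\cc}$ with all finite powers
hereditarily Lindel\"of.
\item[(2)] In ZFC there are a regular hereditarily separable space of cardinality
$\aleph_2$ and a regular hereditarily Lindel\"of space of weight at least
$\aleph_2$.
\end{enumerate}
\end{maincor}

Let $\Sp(\kappa)$ be the statement: \emph{there is a zero-dimensional Hausdorff
space $X$ with $|X|=\kappa^{++}$ and $\spr(X)=\hd(X)=\kappa$.} Thus
$\Sp(\omega_1)$ gives a space as in Irrgang's theorem, with the additional bound
on hereditary density. A \emph{$\kappa^+$-Kurepa tree} is a tree of height
$\kappa^+$, with levels of size at most $\kappa$, that has at least $\kappa^{++}$
cofinal branches.

\begin{main}\label{C}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item[(1)] $\Sp(\kappa)$ holds, except possibly when
$2^{<\kappa}=2^\kappa=\kappa^+$. In particular it holds for $\omega$, for every
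strong limit cardinal, and for at least one of any two consecutive infinite
cardinals.
\item[(2)] $\Sp(\kappa)$ holds if there is a $\kappa^+$-Kurepa tree. In
particular, a simplified $(\omega_1,2)$-morass implies $\Sp(\omega_1)$ with no
forcing.
\item[(3)] Over any model of ZFC, adding $\omega_1$ Cohen reals forces
$\Sp(\omega_1)$. So Irrgang's theorem holds with no morass.
\end{enumerate}
In (1) and (2), all finite powers of the space have hereditary density $\kappa$.
\end{main}

\subsection*{Method}

The points of our space are branches of the binary tree of height $\kappa^+$.
Each node $t$ contributes one clopen set. It separates the cones above the two
successors of $t$, and on each cone that branches off below $t$ it copies a
clopen set constructed earlier. For an elementary submodel $M$ of size $\kappa$
and a point $x$, only the nodes above the first initial segment of $x$ outside
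$M$ then need attention. Their clopen sets were constructed after all the small
sets in $M$ had been listed, so no guessing principle is needed.

Splitting at one place while staying continuous elsewhere is the idea of
Fedorchuk's construction \cite{F}. The diagonalization is of the kind used for
the HFD spaces of Hajnal and Juh\'asz (see \cite{J02}). Using first differences
to gain an exponential goes back to the stepping-up arguments of Erd\H os, Hajnal
and Rado. The passage from $G$ to $H$ is the duality of Zenor \cite{Z} and
Velichko. Generic colourings of the nodes of a tree, as in
Section~\ref{cohen}, are also used in \cite[Section 5]{DJ}.

\section{Tame sets of branches}

Fix an infinite cardinal $\kappa$ and put
\[
\lambda=\kappa^+,\qquad T={}^{<\lambda}2,\qquad \Omega={}^{\lambda}2.
\]
For $t\in T$, let $|t|$ be its length and let
$[t]=\{x\in\Omega:t\subseteq x\}$. For $a,b\in T\cup\Omega$ we write $a\perp b$
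if neither extends the other. In that case $\Delta(a,b)$ is the least ordinal at
which they differ. Tuples are written $\vec x=(x_i)_{i<n}$. A set
$Z\subseteq\lambda$ is \emph{small} if $|Z|<\kappa$. The union of two small sets
is small, and so is the union of fewer than $\kappa$ finite subsets of $\lambda$.

A sequence $\langle p_\xi:\xi<\lambda\rangle$ in a space is \emph{left-separated}
if each $p_\eta$ has a neighbourhood omitting all $p_\xi$ with $\xi<\eta$. It is
\emph{right-separated} if the same holds with $\xi>\eta$. We use the standard
facts that $\hd(X)\le\kappa$ if and only if $X$ has no left-separated
$\lambda$-sequence, and $\hL(X)\le\kappa$ if and only if $X$ has no
right-separated $\lambda$-sequence \cite{J80}.

By a \emph{model} we mean an $M\prec\mathcal H(\theta)$, for a fixed large
regular $\theta$, with $|M|=\kappa$ and $\kappa+1\subseteq M$. Every element of
$M$ of size at most $\kappa$ is a subset of $M$, and $\delta_M=M\cap\lambda$ is
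an ordinal below $\lambda$. The set $T\cap M$ is closed under initial segments
and under appending one digit. For $x\in\Omega$ we have
$x\res\delta_M\notin M$, so we may define
\[
u_M(x)=\text{the shortest initial segment of $x$ that is not in $M$}.
\]
Its length is a nonzero limit ordinal, and
\begin{equation}\label{u}
\text{no member of $T\cap M$ extends $u_M(x)$.}
\end{equation}

\begin{definition}
For $\vec x\in\Omega^n$ and $Z\subseteq\lambda$ let
\[
O(\vec x,Z)=\{\vec y\in\Omega^n:\text{for all $i<n$, either $y_i=x_i$ or
$\Delta(y_i,x_i)\notin Z$}\}.
\]
A set $D\subseteq\Omega^n$ \emph{approximates} $\vec x$ if it meets
$O(\vec x,Z)$ for every small $Z$. A set $X\subseteq\Omega$ is \emph{tame} if for
every $1\le n<\omega$ and every $Y\subseteq X^n$, some $D\subseteq Y$ with
$|D|\le\kappa$ approximates every member of $Y$.
\end{definition}

\begin{lemma}\label{full}
If $2^{<\kappa}=\kappa$, then $\Omega$ is tame.
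\end{lemma}

\begin{proof}
Suppose $Y\subseteq\Omega^n$ is a counterexample. Recursively choose
$\vec x^{\,\eta}\in Y$ and nonempty small sets $Z_\eta$, for $\eta<\lambda$, such
that $\vec x^{\,\xi}\notin O(\vec x^{\,\eta},Z_\eta)$ whenever $\xi<\eta$.
Passing to a subsequence, assume that all $Z_\eta$ have the same size
$\mu<\kappa$. Write $Z_\eta=\{\gamma(\eta,j):j<\mu\}$. Colour each pair
$\xi<\eta$ by some $(i,j)\in n\times\mu$ such that $x^\xi_i\ne x^\eta_i$ and
$\Delta(x^\xi_i,x^\eta_i)=\gamma(\eta,j)$.

There is an infinite homogeneous set $\xi_0<\xi_1<\cdots$. For finite $\mu$ this
is Ramsey's theorem. For infinite $\mu$ it follows from the Erd\H os--Rado
theorem $(2^\mu)^+\to(\mu^+)^2_\mu$, since $2^\mu\le\kappa$. Let $(i,j)$ be its
colour, and put $y_k=x_i^{\xi_k}$ and $\gamma_k=\gamma(\xi_k,j)$. For $k\ge1$,
both $y_0$ and $y_k$ first differ from $y_{k+1}$ at $\gamma_{k+1}$. Being binary
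sequences, they agree up to and including $\gamma_{k+1}$. Hence
$\gamma_k=\Delta(y_0,y_k)>\gamma_{k+1}$ for all $k\ge1$, which is impossible.
\end{proof}

The next lemma is needed only for Theorem~\ref{C}(2).

\begin{lemma}\label{kurepa}
If $X\subseteq\Omega$ and $|\{x\res\gamma:x\in X\}|\le\kappa$ for all
$\gamma<\lambda$, then $X$ is tame.
\end{lemma}

\begin{proof}
Let $Y\subseteq X^n$. Take models $M_j$ $(j<\kappa)$ containing $X$ and $Y$, with
$M_j\in M_k$ for $j<k$. The ordinals $\delta_j=\delta_{M_j}$ are strictly
increasing. Put $D=Y\cap\bigcup_{j<\kappa}M_j$.

Let $\vec x\in Y$ and let $Z$ be small. Choose $j$ with
$Z\cap[\delta_j,\delta_{j+1})=\emptyset$, and put $M=M_{j+1}$. The set
$\{x\res\delta_j:x\in X\}$ belongs to $M$ and has size at most $\kappa$, so each
$x_i\res\delta_j$ is in $M$. If $x_i\in M$, let $R_i=\{x_i\}$. Otherwise let
\[
R_i=[x_i\res\delta_j]\setminus\bigl(M\cap[x_i\res\delta_{j+1}]\bigr).
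\]
At most one point is removed here, because distinct members of $\Omega\cap M$
differ below $\delta_{j+1}$. So in both cases $x_i\in R_i\in M$. By elementarity
there is $\vec y\in M\cap Y\cap\prod_iR_i$. For each $i$, either $y_i=x_i$ or
$\Delta(y_i,x_i)\in[\delta_j,\delta_{j+1})$. Thus
$\vec y\in D\cap O(\vec x,Z)$.
\end{proof}

We also need a way for tuples of nodes to accumulate at a tuple of branches.

\begin{definition}
A set $A\subseteq T^n$ \emph{fans out at} $\vec x\in\Omega^n$ if for every small
$Z$ there is $\vec s\in A$ such that $s_i\perp x_i$ and
$\Delta(s_i,x_i)\notin Z$ for all $i<n$.
\end{definition}

\begin{lemma}\label{closed}
If $D$ approximates $\vec x$, and $A$ fans out at every member of $D$, then $A$
fans out at $\vec x$.
\end{lemma}

\begin{proof}
Given a small $Z$, pick $\vec y\in D\cap O(\vec x,Z)$. Let
$Z'=Z\cup\{\Delta(x_i,y_i):i<n,\ x_i\ne y_i\}$. Pick $\vec s\in A$ with
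$s_i\perp y_i$ and $\Delta(s_i,y_i)\notin Z'$ for all $i$. If $x_i=y_i$, then
$s_i$ is as required. If $x_i\ne y_i$, then $\Delta(s_i,y_i)$ and
$\Delta(x_i,y_i)$ are distinct ordinals outside $Z$. Hence $s_i\perp x_i$, and
$\Delta(s_i,x_i)$ is the smaller of the two.
\end{proof}

The next two sections prove the following theorem.

\begin{theorem}\label{core}
Assume $2^\kappa=\kappa^+$. Every tame set $X\subseteq\Omega$ carries a
zero-dimensional Hausdorff topology of weight at most $\kappa^+$ such that
$\hd(X^n)\le\kappa$ for all $n<\omega$.
\end{theorem}

\section{The construction}

Assume $2^\kappa=\lambda$ and fix a tame $X\subseteq\Omega$. Since
$|T|=\lambda=\lambda^\kappa$, we can fix an enumeration
$\langle t_\alpha:\alpha<\lambda\rangle$ of $T$ and an enumeration
$\langle A_\beta:\beta<\lambda\rangle$ of all nonempty sets of size at most
$\kappa$ that are contained in $T^n$ for some $1\le n<\omega$.

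For $t\in T$ and $\gamma<|t|$, let
\[
N(t,\gamma)=\bigl[(t\res\gamma)^\frown(1-t(\gamma))\bigr]
\]
be the cone that leaves $t$ at $\gamma$. These cones, together with
$[t^\frown0]$ and $[t^\frown1]$, partition $\Omega$.

We define sets $W_\alpha\subseteq\Omega$ by recursion on $\alpha<\lambda$. Let
$f_\alpha$ be the characteristic function of $W_\alpha$. Let $\cB_\alpha$ be the
Boolean algebra of subsets of $\Omega$ generated by
$\{W_\beta:\beta<\alpha\}$. The set $W_\alpha$ will have the form
\begin{equation}\label{W}
W_\alpha=[t_\alpha{}^\frown1]\ \cup\bigcup_{\gamma<|t_\alpha|}
\bigl(N(t_\alpha,\gamma)\cap B_{\alpha,\gamma}\bigr),
\qquad B_{\alpha,\gamma}\in\cB_\alpha.
\end{equation}

Suppose we have reached stage $\alpha$. Call $\vec s\in T^n$
\emph{$\alpha$-separated} if there are pairwise disjoint $C_i\in\cB_\alpha$ with
$[s_i]\subseteq C_i$ for $i<n$. Let $\cA_\alpha$ be the family of all nonempty
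sets of the form
\[
\{\vec s\in A_\beta:[s_i]\subseteq B_i\text{ for all }i<n\},
\]
where $\beta<\alpha$, $A_\beta\subseteq T^n$ consists of $\alpha$-separated
tuples, and $B_0,\dots,B_{n-1}\in\cB_\alpha$. Then $|\cA_\alpha|\le\kappa$.

For $A\in\cA_\alpha$ with $A\subseteq T^n$, and for $I\subseteq n$, let
$L_\alpha(A,I)$ be the set of all $\vec x\in X^n$ such that
\begin{itemize}
\item[(L1)] $A$ fans out at $\vec x$;
\item[(L2)] whenever $\vec s\in A$, $i\in I$ and $s_i\perp x_i$, we have
$s_i\perp t_\alpha$ and $\Delta(s_i,t_\alpha)=\Delta(s_i,x_i)$.
\end{itemize}

\begin{lemma}\label{step}
The sets $B_{\alpha,\gamma}$ can be chosen so that for all $A$ and $I$ as above
and all $\eps:I\to2$, the set
\[
A^{I,\eps}=\{\vec s\in A:\text{for all $i\in I$, $f_\alpha$ has constant value
$\eps(i)$ on $[s_i]$}\}
\]
fans out at every $\vec x\in L_\alpha(A,I)$.
\end{lemma}

\begin{proof}
By tameness, choose for each $A$ and $I$ a set $E(A,I)\subseteq L_\alpha(A,I)$ of
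size at most $\kappa$ that approximates every member of $L_\alpha(A,I)$. By
Lemma~\ref{closed}, it suffices to make $A^{I,\eps}$ fan out at each
$\vec x\in E(A,I)$. Call each such quadruple $(A,I,\eps,\vec x)$ a task. There
are at most $\kappa$ tasks. If there are none, let all $B_{\alpha,\gamma}$ be
empty. Otherwise list the tasks in a sequence of length $\kappa$ in which each
occurs $\kappa$ times.

We choose pairwise disjoint finite sets $\Gamma_j\subseteq\lambda$ for
$j<\kappa$. Let $(A,I,\eps,\vec x)$ be the $j$th task. The set
$\bigcup_{k<j}\Gamma_k$ is small. So by (L1) there is $\vec s\in A$ such that
$s_i\perp x_i$ for all $i<n$ and
\[
\Gamma_j:=\{\Delta(s_i,x_i):i<n\}
\]
is disjoint from $\bigcup_{k<j}\Gamma_k$. Take $C_i\in\cB_\alpha$ witnessing that
$\vec s$ is $\alpha$-separated, and put
\[
B_{\alpha,\gamma}=\bigcup\{C_i:i\in I,\ \eps(i)=1\}
\qquad\text{for all $\gamma\in\Gamma_j$ with $\gamma<|t_\alpha|$}.
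\]
After all $\kappa$ steps, let the remaining $B_{\alpha,\gamma}$ be empty.

The tuple $\vec s$ chosen at step $j$ belongs to $A^{I,\eps}$. Indeed, let
$i\in I$ and $\gamma=\Delta(s_i,x_i)\in\Gamma_j$. By (L2),
$\gamma<|t_\alpha|$ and $[s_i]\subseteq N(t_\alpha,\gamma)$. Hence
$W_\alpha\cap[s_i]=B_{\alpha,\gamma}\cap[s_i]$. This set is $[s_i]$ if
$\eps(i)=1$, and it is empty if $\eps(i)=0$.

Each task is treated $\kappa$ times, with pairwise disjoint sets $\Gamma_j$, and
any small $Z$ misses one of these sets. So $A^{I,\eps}$ fans out at $\vec x$.
\end{proof}

Define $W_\alpha$ by \eqref{W} and Lemma~\ref{step}. This completes the
recursion. The algebra $\cB=\bigcup_{\alpha<\lambda}\cB_\alpha$ has the following
two properties.
\begin{itemize}
\item[(B1)] \emph{$\cB$ separates the points of $\Omega$.} If $x\ne y$ and
$t_\alpha=x\res\Delta(x,y)$, then $f_\alpha(x)\ne f_\alpha(y)$.
\item[(B2)] \emph{For each $B\in\cB$ there is $\rho<\lambda$ such that membership
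of $x$ in $B$ depends only on $x\res\rho$.} The sets with this property form an
algebra. It contains each $W_\alpha$, by induction, since \eqref{W} involves at
most $\kappa$ members of $\cB_\alpha$ and $\lambda$ is regular.
\end{itemize}
Give $X$ the topology with base $\{B\cap X:B\in\cB\}$. It is zero-dimensional and
Hausdorff, and its weight is at most $\lambda$.

\section{Hereditary density of the finite powers}

Throughout this section $M$ is a model containing $X$ and the sequences
$\langle t_\alpha\rangle$, $\langle A_\beta\rangle$ and
$\langle W_\alpha\rangle$. Put $\delta=\delta_M$.

\begin{lemma}\label{reduce}
Let $x\in\Omega$, $u=u_M(x)$ and $B\in\cB$. There are a proper initial segment
$v$ of $u$ and a finite set $F\subseteq\{\alpha:u\subseteq t_\alpha\}$ such that
\[
\{y\in[v]:f_\alpha(y)=f_\alpha(x)\text{ for all }\alpha\in F\}
\]
is contained in $B$ or disjoint from $B$. Moreover, $v\in M$ and
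$F\cap\delta=\emptyset$.
\end{lemma}

\begin{proof}
The last sentence is automatic: $v\in M$ by the definition of $u$, and if
$\alpha<\delta$ then $t_\alpha\in M$, so $u\not\subseteq t_\alpha$ by \eqref{u}.

The sets $B$ for which such $v$ and $F$ exist form a Boolean algebra: for an
intersection, take the longer $v$ and the union of the two sets $F$. So it
suffices to treat $B=W_\alpha$, assuming inductively that the lemma holds for all
members of $\cB_\alpha$. Recall that $|u|$ is a limit ordinal. There are three
cases.

If $u\subseteq t_\alpha$, take $v=\emptyset$ and $F=\{\alpha\}$.

If $t_\alpha\subsetneq u$, take $v=u\res(|t_\alpha|+1)$ and $F=\emptyset$.

If $t_\alpha\perp u$, let $\gamma=\Delta(t_\alpha,u)$. Then
$N(t_\alpha,\gamma)=[u\res(\gamma+1)]$, and on this cone $W_\alpha$ coincides
with $B_{\alpha,\gamma}\in\cB_\alpha$. Take $v$ and $F$ that work for
$B_{\alpha,\gamma}$, and lengthen $v$ if necessary so that $|v|>\gamma$.
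\end{proof}

\begin{lemma}\label{dense}
If $n<\omega$, $Y\subseteq X^n$ and $Y\in M$, then $Y\cap M$ is dense in $Y$.
\end{lemma}

\begin{proof}
We use induction on $n$; the case $n=0$ is trivial. Let $\vec x\in Y$.

If some $x_i$ is in $M$, put $Y_1=\{\vec y\in Y:y_i=x_i\}$. If instead $x_i=x_j$
for some $i\ne j$, put $Y_1=\{\vec y\in Y:y_i=y_j\}$. In either case
$\vec x\in Y_1\in M$. Deleting the $i$th coordinate is a homeomorphism, belonging
to $M$, from $Y_1$ onto a subspace of $X^{n-1}$. By the induction hypothesis,
$\vec x$ is in the closure of $Y_1\cap M$.

So assume that the $x_i$ are distinct and that none is in $M$. Let
$x_i\in U_i\in\cB$ for $i<n$, and put $u_i=u_M(x_i)$. Apply Lemma~\ref{reduce} to
$x_i$ and $U_i$ to obtain $v_i$ and $F_i$. It suffices to find
$\vec y\in Y\cap M$ such that
\begin{equation}\label{goal}
y_i\in[v_i]\quad\text{and}\quad f_\alpha(y_i)=f_\alpha(x_i)
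\qquad\text{for all $i<n$ and $\alpha\in F_i$},
\end{equation}
for then $\vec y\in\prod_iU_i$.

\medskip\noindent
\emph{Step 1: a set of tuples of nodes in $M$.} Let $Y'$ be the set of tuples in
$Y\cap\prod_i[v_i]$ with distinct coordinates. Then $\vec x\in Y'\in M$. By
tameness and elementarity there is $D\in M$ with $D\subseteq Y'$ and
$|D|\le\kappa$ that approximates every member of $Y'$. In particular $D$
approximates $\vec x$. Let $P$ be the set of all coordinates of members of $D$.
Both $D$ and $P$ are subsets of $M$.

Write $\vec y\res\rho=(y_i\res\rho)_{i<n}$. Every sufficiently large
$\rho<\lambda$ satisfies:
\begin{itemize}
\item[(a)] distinct members of $P$ have distinct restrictions to $\rho$;
\item[(b)] $\vec y\res\rho$ is $\rho$-separated for every $\vec y\in D$.
\end{itemize}
Here (a) holds because $|P|\le\kappa$. For (b), given $\vec y\in D$, use (B1) to
find pairwise disjoint $C_i\in\cB$ with $y_i\in C_i$. For all large $\rho$ we
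have $C_i\in\cB_\rho$ and, by (B2), $[y_i\res\rho]\subseteq C_i$. Now use
$|D|\le\kappa$.

By elementarity, fix $\rho<\delta$ satisfying (a) and (b). The set
\[
A=\{\vec y\res\rho:\vec y\in D\}
\]
is nonempty and belongs to $M$. Hence $A=A_\beta$ for some $\beta<\delta$.

\medskip\noindent
\emph{Step 2: $A$ fans out at $\vec x$.} No $x_i$ is in $P$. By (a), for each $i$
at most one member of $P$ extends $x_i\res\rho$. So
\[
Z^*=\{\Delta(y,x_i):y\in P,\ i<n\}\setminus\rho
\]
is finite. Given a small $Z$, pick $\vec y\in D\cap O(\vec x,Z\cup Z^*)$. Then
$\Delta(y_i,x_i)\in\rho\setminus Z$ for all $i$, so $\vec y\res\rho$ is the
required member of $A$.

\medskip\noindent
\emph{Step 3: imposing the values in \eqref{goal}.} List $\bigcup_iF_i$ as
$\alpha_0<\dots<\alpha_{m-1}$. All these ordinals are at least $\delta$. Put
$I_k=\{i<n:\alpha_k\in F_i\}$. Define $A^{(0)}=A$ and
\[
A^{(k+1)}=\{\vec s\in A^{(k)}:\text{for all $i\in I_k$, $f_{\alpha_k}$ has
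constant value $f_{\alpha_k}(x_i)$ on $[s_i]$}\}.
\]
We show by induction on $k\le m$ that $A^{(k)}$ fans out at $\vec x$. Step 2 is
the case $k=0$. Suppose it holds for some $k<m$.

First, $A^{(k)}\in\cA_{\alpha_k}$. Indeed, $\beta,\rho<\delta\le\alpha_k$, so the
members of $A_\beta$ are $\alpha_k$-separated by (b). Also, $A^{(k)}$ is cut out
of $A_\beta$ by conditions $[s_i]\subseteq B_i$, where each $B_i$ is a Boolean
combination of the sets $W_{\alpha_l}$ with $l<k$.

Second, $\vec x\in L_{\alpha_k}(A^{(k)},I_k)$. Condition (L1) is the induction
hypothesis. For (L2), let $\vec s\in A^{(k)}$ and $i\in I_k$, and suppose
$s_i\perp x_i$. Since $s_i\in M$, it does not extend $u_i$, by \eqref{u}. Hence
$\Delta(s_i,x_i)<|u_i|$. Both $x_i$ and $t_{\alpha_k}$ extend $u_i$, the latter
because $\alpha_k\in F_i$. Therefore $s_i\perp t_{\alpha_k}$ and
$\Delta(s_i,t_{\alpha_k})=\Delta(s_i,x_i)$.

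Lemma~\ref{step}, with $\eps(i)=f_{\alpha_k}(x_i)$, now shows that $A^{(k+1)}$
fans out at $\vec x$.

In particular $A^{(m)}\ne\emptyset$. Any $\vec y\in D$ with
$\vec y\res\rho\in A^{(m)}$ lies in $Y\cap M$ and satisfies \eqref{goal}.
\end{proof}

Every $Y\subseteq X^n$ belongs to some model $M$ of the kind considered, and
$|M|=\kappa$. So $\hd(X^n)\le\kappa$. This proves Theorem~\ref{core}.\qed

\section{Consequences}

\begin{proof}[Proof of Theorem~\ref{A}]
By Lemma~\ref{full} and Theorem~\ref{core}, there is a zero-dimensional Hausdorff
space $X$ of weight at most $\lambda$ with $|X|=2^\lambda=2^{2^\kappa}$ and
$\hd(X^n)\le\kappa$ for all $n$.

Embed $X$ in the product group $\mathbb Z_2^\lambda$, and let $G$ be the subgroup
that it generates. Then $|G|=2^\lambda$. Each $G^n$ is a countable union of
continuous images of finite powers of $X$. The property $\hd\le\kappa$ is
preserved by continuous images and countable unions, so $\hd(G^n)\le\kappa$.

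Let $H\subseteq\mathbb Z_2^X$ be the group of continuous functions
$X\to\mathbb Z_2$, with the product topology. It is dense in $\mathbb Z_2^X$,
since clopen sets separate the points of $X$. Clearly $\wt(H)\le|X|$. Given fewer
than $|X|$ basic neighbourhoods of $0$, pick $x\in X$ outside all their finite
supports. By density, none of them is contained in $\{h\in H:h(x)=0\}$. So they
do not form a local base, and $\wt(H)=|X|$.

Suppose that $\langle\vec h^{\,\xi}:\xi<\lambda\rangle$ is right-separated in
$H^n$. Shrinking the witnessing neighbourhoods and passing to a subsequence, we
may assume that they have the form
\[
V_\xi=\{\vec h\in H^n:h_i(x^\xi_j)=\eps_{ij}\text{ for all }i<n,\ j<m\},
\]
where $\vec x^{\,\xi}\in X^m$, and where $m$ and the $\eps_{ij}$ do not depend on
$\xi$. The set
\[
U_\eta=\{\vec y\in X^m:h^\eta_i(y_j)=\eps_{ij}\text{ for all }i<n,\ j<m\}
\]
is open, and $\vec x^{\,\xi}\in U_\eta$ if and only if
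$\vec h^{\,\eta}\in V_\xi$. So $U_\eta$ contains $\vec x^{\,\eta}$ and omits
$\vec x^{\,\xi}$ for $\xi<\eta$. This contradicts $\hd(X^m)\le\kappa$. Hence
$\hL(H^n)\le\kappa$.

Finally, $\mu<\kappa$ implies $2^{2^\mu}\le2^\kappa<2^{2^\kappa}$. So \eqref{HJ}
gives $\spr(G),\spr(H)\ge\kappa$, and all the stated equalities follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
(1) Take $G$ and $H$ from Theorem~\ref{A} with $\kappa=\omega$. A hereditarily
Lindel\"of Hausdorff space has size at most $\cc$ \cite{J80}. So $G$ has a
subspace $S$ that is right-separated in type $\omega_1$, and $S$ is not
Lindel\"of. For any $Y\subseteq G$, the topological sum $S\oplus Y$ is not
Lindel\"of and embeds in $G\times2$. This gives the S-spaces. A separable regular
space has weight at most $\cc$, so $H$ is not separable and is an L-space.

(2) If CH holds, use (1). Otherwise take $\aleph_2$ points of the Cantor set for
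the first space, and a countable dense subspace of the Cantor cube
$\{0,1\}^{\cc}$ for the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(1) and (2)]
It suffices to find a zero-dimensional Hausdorff $X$ with $|X|\ge\kappa^{++}$ and
$\hd(X^n)\le\kappa$ for all $n$. We then take the topological sum of a subspace
of size $\kappa^{++}$ and a discrete space of size $\kappa$. If
$2^\kappa\ge\kappa^{++}$, the Cantor cube $\{0,1\}^\kappa$ will do. So assume
$2^\kappa=\kappa^+$.

For (1), outside the exceptional case we then have $2^{<\kappa}=\kappa$, and
Theorem~\ref{A} applies. If $\kappa$ is $\omega$ or a strong limit, then
$2^{<\kappa}=\kappa$, so $\kappa$ is not exceptional. If $\kappa$ is exceptional,
then $2^{<\kappa^+}=\kappa^+$, so $\kappa^+$ is not.

For (2), take a $\lambda$-Kurepa tree with underlying set $\lambda$. Let
$X\subseteq\Omega$ consist of the characteristic functions of its cofinal
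branches. Given $\gamma<\lambda$, all elements of $\gamma$ lie below some level
of the tree. The intersection of a cofinal branch with $\gamma$ is determined by
its node on that level. So $X$ is tame by Lemma~\ref{kurepa}, and
Theorem~\ref{core} applies.

By definition, a simplified $(\omega_1,2)$-morass includes a simplified
$(\omega_2,1)$-morass. The tree of the latter \cite[Section 2]{I}, without its
top level, is an $\omega_2$-Kurepa tree. Indeed, its levels have size at most
$\omega_1$. Any two of the $\omega_3$ top nodes lie in the range of a single
morass map, and so they determine different branches.
\end{proof}

\section{Cohen reals: proof of Theorem~\ref{C}(3)}\label{cohen}

Let $\kappa=\omega_1$ and $\lambda=\omega_2$. Let $\mathbb P$ be the poset of
finite partial functions from $\omega_1$ to $\omega$. It is ccc, has size
$\omega_1$, and is equivalent to adding $\omega_1$ Cohen reals. Counting nice
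names shows that it preserves the values of $2^\omega$ and $2^{\omega_1}$. If
these values differ, then Theorem~\ref{C}(1) applies in the extension. So assume
$2^\omega=2^{\omega_1}$.

Below, $T$ and $\Omega$ are the sets of the ground model. Since $|T|=2^\omega$,
the Fichtenholz--Kantorovich theorem gives an independent family
$\langle h_t:t\in T\rangle$ of functions $\omega\to2$. That is, for every finite
$a\subseteq T$ and every $\eps:a\to2$, there is $m<\omega$ with
$h_t(m)=\eps(t)$ for all $t\in a$. Fix also injections $e_t:|t|\to\omega_1$.

Let $g:\omega_1\to\omega$ be the generic function. For $t\in T$ and
$x\in\Omega$ put
\[
f_t(x)=\begin{cases}
x(|t|)&\text{if }t\subseteq x,\\
h_t\bigl(g(e_t(\Delta(x,t)))\bigr)&\text{if }t\perp x.
\end{cases}
\]
These functions separate points, as in (B1). So they generate a zero-dimensional
Hausdorff topology on $\Omega$, and $|\Omega|\ge\omega_3$. As before, it suffices
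to show that $\hd(\Omega)\le\omega_1$ is forced.

Suppose some condition forces that there is a left-separated $\omega_2$-sequence.
For each index, extend the condition to decide the point and the finitely many
nodes that define its basic neighbourhood. As $|\mathbb P|=\omega_1$, a single
condition $q$ does this for $\omega_2$ indices. After reindexing, we have in the
ground model distinct points $x_\xi\in\Omega$ and finite sets
$a_\xi\subseteq T$, for $\xi<\omega_2$, such that
\begin{equation}\label{left}
q\Vdash\ \exists t\in a_\eta\ \bigl(f_t(x_\xi)\ne f_t(x_\eta)\bigr)
\qquad\text{whenever }\xi<\eta.
\end{equation}

Take a model $M$ containing $\langle x_\xi:\xi<\omega_2\rangle$. Put
$\delta=\delta_M$, $u=u_M(x_\delta)$ and $a=\{t\in a_\delta:u\subseteq t\}$.
Choose $q'\le q$ and $\eps:a\to2$ such that $q'$ forces
$f_t(x_\delta)=\eps(t)$ for all $t\in a$. Since $|u|$ is a limit ordinal, there
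is $\zeta<|u|$ above all of the following finitely many ordinals:
\begin{itemize}
\item $|t|$, for $t\in a_\delta$ with $t\subsetneq u$;
\item $\Delta(t,u)$, for $t\in a_\delta$ with $t\perp u$;
\item every $\gamma<|u|$ such that $e_t(\gamma)\in\operatorname{dom}q'$ for some
$t\in a$.
\end{itemize}
Put $v=u\res\zeta\in M$. By the first two items, $f_t$ is forced to be constant
on $[v]$ for every $t\in a_\delta\setminus a$.

The set $\{\xi:v\subseteq x_\xi\}$ belongs to $M$ and contains $\delta\notin M$.
So it is infinite, and it has distinct elements $\xi,\xi'<\delta$. The longest
common initial segment of $x_\xi$ and $x_{\xi'}$ is in $M$. By \eqref{u}, one of
these two points, say $x_\xi$, does not extend $u$. Then
$\gamma=\Delta(x_\xi,u)$ lies in $[\zeta,|u|)$, and $\Delta(x_\xi,t)=\gamma$ for
all $t\in a$.

Choose $m$ with $h_t(m)=\eps(t)$ for all $t\in a$. By the third item,
\[
q''=q'\cup\{(e_t(\gamma),m):t\in a\}
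\]
is a condition. It forces $f_t(x_\xi)=h_t(m)=f_t(x_\delta)$ for $t\in a$. It also
forces $f_t(x_\xi)=f_t(x_\delta)$ for $t\in a_\delta\setminus a$, since both
points lie in $[v]$. This contradicts \eqref{left}.\qed

\section{Remarks}

\begin{enumerate}
\item By \eqref{HJ}, the cardinality and weight in Theorem~\ref{A} are the
largest possible. For the same reason, and because GCH is consistent,
$\kappa^{++}$ cannot be raised in Theorem~\ref{C}.

\item Unlike Fedorchuk's space, a hereditarily separable space of size greater
than $\cc$ obtained from CH alone cannot be required to be compact. Dow and
Eisworth \cite{DE} showed that CH is consistent with all compact Hausdorff spaces
of countable tightness being sequential. In their model every compact
hereditarily separable Hausdorff space has size at most $\cc$.

\item Dow and Juh\'asz \cite[Problem 2.10]{DJ} also ask whether it is consistent
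that $|X|\le2^{\spr(X)}$ for all regular $X$, or that $\wt(X)\le2^{\hL(X)}$ for
all regular $X$. By Theorem~\ref{A}, each statement implies $2^\kappa>\kappa^+$
for every strong limit $\kappa$. So each implies the failure of the singular
cardinals hypothesis, and a consistency proof would need large cardinals.

\item We do not know whether $\Sp(\omega_1)$ is a theorem of ZFC. By
Theorem~\ref{C}, a model where it fails must satisfy
$2^\omega=2^{\omega_1}=\omega_2$ and have no $\omega_2$-Kurepa tree.
\end{enumerate}

\end{document}
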